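\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem*}{Problem}
\newenvironment{step}[1]{\par\medskip\noindent\textbf{(#1)}\itshape}{\par\medskip}

\begin{document}
\title[Beyond fractional clique covering number 3]{Seymour's strengthening of Hadwiger's conjecture beyond fractional clique covering number 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $n$-vertex graph with no stable set of size 3. Seymour conjectured that $G$ has a complete minor of size at least $n/2$ in which every vertex comes from one vertex or one edge of $G$. This is false in general. Blasiak proved it when $n$ is even and the fractional clique covering number is less than 3, and showed that his method stops at 3. We raise 3 to $37/12$ at the cost of one vertex of the minor: in this range there is always a $K_{\lfloor n/2\rfloor-1}$ minor of the required kind. We obtain the full $n/2$ for two classes of graphs in this range, including all clique blow-ups with even clique sizes. For graphs of minimum degree $(1-o(1))n$, we obtain a minor of size $(1/2-o(1))n$ whenever the fractional clique covering number is at most a constant less than 4.
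\end{abstract}
\maketitle

\section{Introduction}

A $K_t$ minor of a graph $G$ is given by $t$ disjoint connected vertex sets, called \emph{prevertices}, with an edge between every two of them. In 1943 Hadwiger \cite{H} conjectured that every graph of chromatic number $t$ has a $K_t$ minor. A graph with $n$ vertices and no stable set of size 3 needs at least $n/2$ colors, so the conjecture predicts a complete minor of size at least $n/2$.

Seymour proposed that very small prevertices should suffice in this case (see \cite{B}). Let $h_2(G)$ be the largest $t$ such that $G$ has a $K_t$ minor whose prevertices have size one or two.

\begin{conjecture}[SSH]
If $G$ has $n$ vertices and no stable set of size 3, then $h_2(G)\geq n/2$.
\end{conjecture}

Both conjectures were disproved in 2026. OpenAI \cite{O} constructed arbitrarily large graphs with no stable set of size 3 whose complete minors all have size less than $26n/75+2/3$. It remains to find out where SSH holds. A natural parameter for this purpose is the \emph{fractional clique covering number} $\theta_f(G)$, the least total of nonnegative weights on the cliques of $G$ that give every vertex weight at least 1. Blasiak proved the following.

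\begin{theorem}[\cite{B}]\label{blasiak}
If $G$ has an even number $n$ of vertices and $\theta_f(G)<3$, then $h_2(G)\geq n/2$.
\end{theorem}

His proof divides the edges into good and bad edges satisfying two axioms. He also gave a graph with no stable set of size 3 and $\theta_f=3$ whose edges cannot be divided in this way \cite[Section 4]{B}.

Chudnovsky and Seymour \cite{CS} later showed that a graph with no stable set of size 3 has a complete minor of size at least $n/2$ if it has a clique of size at least $n/4$ (at least $(n+3)/4$ for $n$ odd). This is a weaker hypothesis, but their prevertices include paths on three vertices, so the result does not give SSH. Costa, Luu, Wood and Yip \cite{CLWY} verified SSH for several particular families, such as clique blow-ups of the complements of graphs of girth at least 5. We know of no earlier result that increases the constant 3 in theorem \ref{blasiak}, even with an error term $o(n)$.

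Our main result, theorem \ref{main}, states that every graph with no stable set of size 3 satisfies
\[
\theta_f(G)<\frac{37}{12}\quad\Longrightarrow\quad h_2(G)\geq \Big\lfloor \frac n2\Big\rfloor-1 .
\]
For $n$ even this is one less than SSH asks for. We have not removed this loss in general, but corollaries \ref{even} and \ref{exact} remove it for two classes of graphs. For very dense graphs we can go much further: theorem \ref{dense} gives an asymptotic version of SSH up to fractional clique covering number 4.

The main difference from \cite{B} is that we do not decide in advance which edges may be used. We grow a matching, and we admit an edge that is not good as long as it dominates the vertices that are still unmatched. From \cite{B} we take the idea of measuring an edge by the cliques that meet it, the cut set lemma, and a counting argument for Tutte sets. The use of connected dominating matchings goes back to Plummer, Stiebitz and Toft \cite{PST}.

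We mostly keep the notation of \cite{B}. Graphs are finite and simple, $G=(V,E)$, and $n=|V|$. We write $u\sim v$ if $uv$ is an edge, and $\overline G$ for the complement. The clique number and maximum degree are $\omega$ and $\Delta$. An \emph{antitriangle} is a stable set of size 3, and $\mathfrak A$ is the class of graphs without one. Adjacent vertices with the same other neighbors are \emph{c-twins}.

Two vertex sets \emph{touch} if they share a vertex or are joined by an edge, and are \emph{anticomplete} otherwise. Here vertices and edges are regarded as sets of size one and two. An edge \emph{dominates} a set $U$ if it touches every vertex of $U$. A matching is \emph{connected} if its edges pairwise touch, so a connected matching $M$ shows that $h_2(G)\geq |M|$. The set of vertices missed by a matching $M$ is $U(M)$.

\section{First observations}

We need two known results. The first is \cite[Lemma 2.1]{B}.

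\begin{lemma}\label{cutset}
If $G\in\mathfrak A$ and deleting some set of at most $n/2$ vertices leaves a disconnected graph, then $h_2(G)\geq n/2$.
\end{lemma}

The second is the Gallai--Edmonds theorem (see \cite[Section 3.2]{LP}).

\begin{theorem}\label{GE}
In any graph, let $D$ be the set of vertices missed by some maximum matching, and let $S$ be the set of vertices outside $D$ with a neighbor in $D$. Call the components of the subgraph induced on $D$ the $D$-components. If $L$ is a $D$-component and $w\in L$, then $L-w$ has a perfect matching. Every maximum matching $M$ matches all but one vertex of each $D$-component inside that component, and matches each vertex of $S$ to a vertex of $D$. The number of $D$-components is $|S|+|U(M)|$.
\end{theorem}

\subsection{Good, medium and bad edges}

Suppose $G\in\mathfrak A$ and $\theta_f(G)<37/12$. After scaling, there is a weighting $\mu$ of the cliques, of total less than 37, that gives each vertex weight at least 12. By moving weight from cliques $K$ containing $v$ to $K-v$, we may assume that each vertex has weight exactly 12. Let $A_v$ be the set of cliques containing $v$. Then $\mu(A_v)=12$, and $A_u\cap A_v=\emptyset$ whenever $u$ and $v$ are distinct and non-adjacent.

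The \emph{overlap} of an edge $uv$ is
\[
\sigma(uv)=\mu(A_u\cap A_v).
\]
We call an edge \emph{good} if its overlap is less than 5, \emph{bad} if its overlap is more than 6, and \emph{medium} otherwise. When we pass to an induced subgraph we keep the same sets $A_v$.

\begin{lemma}\label{overlap}\leavevmode
\begin{enumerate}
\item[(a)] If $u$-$v$-$w$ is an induced path, then $\sigma(uv)+\sigma(vw)\leq 12$. In particular $uv$ and $vw$ are not both bad.
\item[(b)] If edges $e$ and $f$ do not touch, then $\sigma(e)+\sigma(f)>11$. In particular a good edge touches every edge that is not bad.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $A_u\cap A_v$ and $A_w\cap A_v$ are disjoint subsets of $A_v$. In (b), no clique meets both $e$ and $f$, so $(24-\sigma(e))+(24-\sigma(f))<37$.
\end{proof}

Thus the good edges and the bad edges satisfy the two axioms of \cite{B}. The difficulty lies with the medium edges.

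\section{Safe matchings}

Throughout this section $G\in\mathfrak A$ and $\theta_f(G)<37/12$, with overlaps as above. We will often use the following fact: an edge that dominates $U$ touches every edge with an end in $U$.

A connected matching $M$ is \emph{safe} if each of its edges is good or dominates $U(M)$. Given a safe matching $M$, put $U=U(M)$ and call an edge \emph{free} if it touches every edge of $M$. By lemma \ref{overlap}(b) and the fact just stated,
\begin{equation}\label{free}
\text{every edge that has an end in $U$ and is not bad is free.}\tag{$*$}
\end{equation}

An \emph{enlargement} of $M$ is a set $F\supseteq M$ of pairwise touching edges such that each edge of $F-M$ either dominates $U$ or is a good edge with an end in $U$. We also regard $F$ as the graph $(V,F)$. Augmenting $M$ along a path in $F$ gives another safe matching, because the set of missed vertices shrinks to a subset of $U$. We say $M$ is \emph{saturated} if it is a maximum matching in each of its enlargements.

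\subsection{A minor of almost full size}

\begin{theorem}\label{main}
If $G\in\mathfrak A$ and $\theta_f(G)<37/12$, then $h_2(G)\geq\lfloor n/2\rfloor-1$.
\end{theorem}

We first describe the obstruction to augmenting a saturated matching. We then use it to handle the case in which $U$ is a clique. The proof of the theorem reduces the general case to this one.

\begin{lemma}\label{barrier}
Let $M$ be a saturated safe matching with $U=U(M)\neq\emptyset$. There are an enlargement $F$ of $M$, a set $W\supseteq U$, and a partition of $W$ into parts with the following properties, where an edge of $G$ is called \emph{crossing} if it joins two different parts.
\begin{enumerate}
\item[(i)] At least $|V-W|+|U|$ parts have odd size.
\item[(ii)] The vertices $x\in U$ lie in distinct parts $L_x$. No edge of $M$ has exactly one end in $L_x$, and $F$ contains a perfect matching of $L_x-w$ for every $w\in L_x$.
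\item[(iii)] A crossing edge with an end in $U$ is not good. If it dominates $U$, then it is not free, and hence it is bad.
\item[(iv)] No crossing edge dominates $W$.
\item[(v)] If $W$ is the union of two cliques, then $h_2(G)\geq n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $F_0$ by adding to $M$ every edge with an end in $U$ that either is good, or is free and dominates $U$. All the added edges are free, by \eqref{free}. Any two of them touch, since either both are good or one dominates $U$. So $F_0$ is an enlargement.

Among the enlargements containing $F_0$, choose $F$ so that the set $D$ of theorem \ref{GE} is as large as possible. Let $S$ be as in that theorem and put $W=V-S$. The parts are the $D$-components of $F$, together with $W-D$ if it is nonempty. Since $M$ is a maximum matching of $F$, theorem \ref{GE} gives (i) and (ii). No edge of $F$ is crossing, so (iii) follows from $F_0\subseteq F$ and \eqref{free}.

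For (iv), suppose a crossing edge $e$ dominates $W$. Obtain $F_1$ from $F$ by deleting the edges with both ends in $S$. These edges have no end in $U$ and belong to no maximum matching of $F$. Hence $F_0\subseteq F_1$, and $F_1$ has the same maximum matchings, $D$-components and set $S$ as $F$. Every edge of $F_1$ has an end in $W$ and so touches $e$. Therefore $F_2=F_1\cup\{e\}$ is an enlargement.

As $M$ is saturated, every maximum matching of $F_1$ is maximum in $F_2$. So the set $D$ can only grow from $F_1$ to $F_2$, and by the choice of $F$ it stays the same. Now $e$ has an end in $D$, so adding it either merges two $D$-components or adds a vertex to $S$. In both cases the number of $D$-components minus $|S|$ decreases. But this number equals $|U|$ in both graphs, a contradiction.

For (v) we count as in the proof of \cite[Theorem 3.2]{B}. Partition $W$ into cliques $X$ and $Y$. An edge between $X$ and $Y$ dominates $W$, so it is not crossing. From each part $P$ select the larger of $P\cap X$ and $P\cap Y$, breaking ties arbitrarily. Let $X'\subseteq X$ and $Y'\subseteq Y$ be the unions of the selected sets. They are anticomplete, and by (i),
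\[
|X'|+|Y'|\geq \frac{|W|+|V-W|}{2}=\frac n2 .
\]
If one of them is empty, the other is a clique of size at least $n/2$. Otherwise lemma \ref{cutset} applies.
\end{proof}

\begin{lemma}\label{clique}
If $G$ has a safe matching $M$ such that $U(M)$ is a clique, then $h_2(G)\geq (n-2)/2$.
\end{lemma}

\begin{proof}
By augmenting repeatedly we may assume that $M$ is saturated. We may also assume that $U=U(M)$ has at least three vertices. Apply lemma \ref{barrier}. Every edge with an end in the clique $U$ dominates $U$, so every crossing edge with an end in $U$ is bad. In particular all edges of $G[U]$ are bad.

Let $w\in W$, and let $x,z\in U$ be distinct and outside the part of $w$. If $w\sim x$, then $wx$ and $xz$ are bad, so $w\sim z$ by lemma \ref{overlap}(a). Thus $W=X\cup Y$, where each vertex of $X$ is joined by bad edges to all vertices of $U$ outside its part, and each vertex of $Y$ is adjacent to none of them.

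For any two vertices of $W$, some vertex of $U$ lies outside both of their parts. Hence $X$ is a clique by lemma \ref{overlap}(a), and $Y$ is a clique because there is no antitriangle. Lemma \ref{barrier}(v) completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Since $h_2(G)$ is an integer, it is enough to show that $h_2(G)\geq (n-3)/2$.

Call a safe matching $M$ \emph{greedy} if, for every $ab\in M$ that does not dominate $U(M)$, every edge between $\{a,b\}$ and $U(M)$ has overlap at least $\sigma(ab)$. The condition on an edge $ab$ is preserved when $U(M)$ is replaced by a subset. The empty matching is greedy. Let $M$ be a largest greedy matching, and put $U=U(M)$. We may assume $U\neq\emptyset$.

\begin{step}{1}
$G[U]$ has no good edge. It also has no nonempty connected matching $N$ whose edges are all free and dominate $U-V(N)$.
\end{step}

If $G[U]$ has a good edge, take one of least overlap. It is free by \eqref{free}, and adding it to $M$ gives a larger greedy matching. If $N$ exists, then $M\cup N$ is a larger greedy matching. This proves (1).

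\begin{step}{2}
$M$ is saturated.
\end{step}

Suppose an enlargement $F$ contains an augmenting path. By (1) the path is not a single edge. Let its end edges be $ua$ and $vb$, where $u,v\in U$. Its other edges outside $M$ have no end in $U$, so they dominate $U$.

Consider the pairs $(u',v')$ of distinct vertices of $U$ satisfying the following conditions. If $ua$ is good then $u'a$ is a good edge, and otherwise $u'=u$. If $vb$ is good then $v'b$ is a good edge, and otherwise $v'=v$. The pair $(u,v)$ qualifies. Choose a pair minimizing $\sigma(u'a)+\sigma(v'b)$. Augment $M$ along the path, replace $ua$ and $vb$ by $u'a$ and $v'b$, and call the resulting matching $M'$.

Every edge of $M'$ is good or dominates $U$. Each edge of $M'-F$ is good and has an end in $U$, so it touches all edges of $M'$. Hence $M'$ is connected and safe.

To see that $M'$ is greedy we need only check $u'a$ and $v'b$, and only when they are good. Suppose $u'a$ is good and $y\in U(M')$. If $y\sim u'$, then $\sigma(yu')\geq5>\sigma(u'a)$ by (1). If $y\sim a$, then $\sigma(ya)\geq\sigma(u'a)$, since otherwise $(y,v')$ would be a better pair. The same holds for $v'b$. So $M'$ is a larger greedy matching, a contradiction. This proves (2).

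\medskip
The next step lets us use certain edges even when they are bad.

\begin{step}{3}
Let $p$-$q$-$r$-$s$ be an induced path with $p,r,s\in U$. If neither $pq$ nor $rs$ is good, then $qr$ is free.
\end{step}

Suppose $ab\in M$ does not touch $qr$. By lemma \ref{overlap} we have $\sigma(qr)\leq7$, and so $\sigma(ab)>4$. The vertices $p,a,b$ are non-adjacent to $r$, and $s,a,b$ are non-adjacent to $q$. Hence $pa,pb,sa,sb$ are edges. Since $ab$ does not dominate $U$, each of them has overlap at least $\sigma(ab)$.

The edges $pa$ and $sb$ are not both good, for then $M\cup\{pa,sb\}$ would be an enlargement containing an augmenting path. Likewise $pb$ and $sa$ are not both good. Therefore
\[
\sigma(pa)+\sigma(sa)+\sigma(pb)+\sigma(sb)\geq 10+2\sigma(ab).
\]
Put $Z=(A_p-A_q)\cup(A_s-A_r)$, so that $\mu(Z)\leq14$. The sets $A_p$ and $A_s$ are disjoint, and $A_a\cup A_b$ is disjoint from $A_q\cup A_r$. So the left side above equals
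\[
\mu(Z\cap A_a)+\mu(Z\cap A_b)\leq \mu(Z)+\sigma(ab)\leq 14+\sigma(ab).
\]
It follows that $\sigma(ab)\leq4$, a contradiction. This proves (3).

\begin{step}{4}
Let $v_1,\ldots,v_5$ be a cycle of $\overline G[U]$, with subscripts modulo 5. Let $C_j$ be the set of common neighbors of $v_{j-1}$ and $v_{j+1}$ in $\overline G[U]$. Then the sets $C_j$ are disjoint, and in $G$,
\begin{enumerate}
\item[(i)] $C_j\cup C_{j+2}$ is a clique,
\item[(ii)] $C_j$ is anticomplete to $C_{j+1}$, and
\item[(iii)] every edge between $C_{j-1}$ and $C_{j+1}$ dominates $U-C_j$.
\end{enumerate}
\end{step}

Note that $v_j\in C_j$. A vertex in two of the sets would form an antitriangle with two consecutive vertices of the cycle. All vertices of $C_j\cup C_{j+2}$ are non-adjacent to $v_{j+1}$, which gives (i).

For (ii), suppose $a\in C_1$, $b\in C_2$ and $a\sim b$. By (i) and (1), the pairs $ab$, $av_3$, $av_4$, $v_4v_1$ and $v_4v_2$ are edges of overlap at least 5. Both $A_a\cap A_b$ and $A_a\cap A_{v_4}$ lie in $A_a-A_{v_3}$, which has weight at most 7. So $Z=A_a\cap A_b\cap A_{v_4}$ has weight at least 3. On the other hand $Z$, $A_{v_1}$ and $A_{v_2}$ are pairwise disjoint, because $bv_1$, $av_2$ and $v_1v_2$ are edges of $\overline G$. This gives $\mu(A_{v_4})\geq3+5+5$, a contradiction.

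For (iii), let $a\in C_1$ and $b\in C_3$, and suppose $u\in U$ does not touch $ab$. Then $a,v_2,b,v_4,v_5$ is also a cycle of $\overline G[U]$, and the first three sets defined by this cycle contain $v_1$, $u$ and $v_3$ respectively. By (ii) for this cycle, $uv_1$ and $uv_3$ are edges of $\overline G$. So $u\in C_2$. This proves (4).

\begin{step}{5}
$\overline G[U]$ has no cycle of length 5.
\end{step}

Suppose it does, and use the notation of (4). Clique blow-ups of the 5-cycle have connected dominating matchings \cite{PST}; we need one made of free edges. The five numbers $d_j=|C_{j+2}|-|C_j|$ sum to zero, so $d_{j-1}\leq0\leq d_j$ for some $j$. Match $C_j$ into $C_{j+2}$ and $C_{j+1}$ into $C_{j-1}$, and call the resulting matching $N$.

Each edge of $N$ has an end in the clique $C_{j+2}\cup C_{j-1}$, so $N$ is connected. Since $N$ covers $C_j\cup C_{j+1}$, its edges dominate $U-V(N)$ by (4)(iii). Finally, if $a\in C_{i-1}$ and $b\in C_{i+1}$, then $v_{i+2}$-$a$-$b$-$v_{i-2}$ is an induced path in $G[U]$, so $ab$ is free by (1) and (3). Thus $N$ contradicts (1). This proves (5).

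\begin{step}{6}
$U$ is a clique or the union of two anticomplete cliques.
\end{step}

As there is no antitriangle, it suffices to exclude an induced path $u$-$v$-$w$ in $G[U]$. Suppose there is one. We may assume $uv$ is not bad, and so it is free. By (1), some $y\in U$ does not touch $uv$. Then $y\sim w$, since both are non-adjacent to $u$. So $u$-$v$-$w$-$y$ is an induced path, and $vw$ is free by (3). By (1) again, some $y'\in U$ does not touch $vw$. Now $u,w,y',v,y$ is a cycle of $\overline G[U]$, contrary to (5). This proves (6).

\medskip
If $U$ is a clique, lemma \ref{clique} finishes the proof. So let $U=U_1\cup U_2$, where $U_1$ and $U_2$ are nonempty anticomplete cliques, and apply lemma \ref{barrier}. Let $W_i$ be the set of $w\in W$ such that $U_i\cup\{w\}$ is a clique. Then $W=W_1\cup W_2$, because there is no antitriangle. Note that $W_2$ is disjoint from $U_1$. The following statement also holds with the subscripts exchanged.

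\begin{step}{7}
If $w\in W_2$, and $x\in U_1$ and $z\in U_2$ both lie outside the part of $w$, then $w\nsim x$.
\end{step}

Suppose $w\sim x$. The crossing edge $wx$ dominates $U$, so by lemma \ref{barrier}(iii) it is bad and not free. The path $x$-$w$-$z$ is induced, so $wz$ is not bad. By lemma \ref{barrier}(iii), $wz$ is not good and does not dominate $U$. Hence some $x'\in U_1$ does not touch $wz$. Now $z$-$w$-$x$-$x'$ is an induced path, and $xx'$ is not good by (1). So $wx$ is free by (3), a contradiction. This proves (7).

\medskip
Either one of $U_1,U_2$ is a single vertex (case A), or both have at least two vertices (case B).

\medskip\noindent (A) Say $U_1=\{x\}$. Then $M$ is a safe matching of $G-x$ that misses exactly the clique $U_2$. Lemma \ref{clique} gives $h_2(G-x)\geq(n-3)/2$.

\medskip\noindent (B) If $W_1$ and $W_2$ are cliques, lemma \ref{barrier}(v) applies. So by symmetry we may assume there are distinct non-adjacent $w,w'\in W_2$. Every vertex of $U_1$ is adjacent to one of them. As $|U_2|\geq2$, step (7) shows that it lies in the same part as that neighbor. Hence $U_1=\{x,x'\}$, with $w\in L_x$ and $w'\in L_{x'}$.

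Choose $z\in U_2$. The path $w$-$z$-$w'$ is induced, so we may assume $zw$ is not bad. Every edge of $F$ is good or dominates $U$, and therefore touches $zw$. Replace the edges of $M$ inside $L_x$ by a perfect matching of $L_x-w$ contained in $F$, and add $zw$. The new edge $zw$ dominates $U_2$. So we obtain a safe matching of $G-x'$ that misses exactly the clique $U_2-z$. Lemma \ref{clique} gives $h_2(G-x')\geq(n-3)/2$.
\end{proof}

\subsection{Extensions}

The loss in theorem \ref{main} does not grow when vertices are replaced by cliques. This lets us remove it for such graphs.

\begin{corollary}\label{even}
Let $G_0\in\mathfrak A$ with $\theta_f(G_0)<37/12$. If $G$ is obtained by replacing each vertex $v$ of $G_0$ by an even number $b_v$ of c-twins, then $h_2(G)\geq n/2$.
\end{corollary}

\begin{proof}
Let $G_k$ be obtained by using $kb_v$ c-twins instead. Theorem \ref{main} applies to $G_k$ and gives a minor with at least $(kn-3)/2$ prevertices. Their projections to $G_0$ form a family $\mathcal P$ of pairwise touching vertices and edges. Let $ky_P$ be the number of prevertices that project to $P\in\mathcal P$. Then
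\[
y\geq0\qquad\text{and}\qquad\sum_{P\ni v}y_P\leq b_v\quad\text{for all }v\in V(G_0).
\]
Some family $\mathcal P$ occurs for infinitely many $k$. For this family, the maximum of $\sum_P y_P$ subject to these constraints is at least $n/2$.

This is a fractional $b$-matching problem, where a one-element set is treated as an edge to a new vertex of large even capacity. With integer capacities such a problem has a half-integral optimum (see \cite[Chapters 30 and 31]{S}), so with even capacities it has an integral optimum $y$. For each $P$ choose $y_P$ copies of $P$ in $G$, all disjoint. They pairwise touch, as required.
\end{proof}

The proof of theorem \ref{main} also gives an exact result for dense graphs with no very large clique.

\begin{corollary}\label{exact}
Let $G\in\mathfrak A$ with $n$ even and $\theta_f(G)<37/12$. If $\omega(G)+3\Delta(\overline G)\leq n/2$, then $G$ has a connected perfect matching, and so $h_2(G)\geq n/2$.
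\end{corollary}

\begin{proof}
Let $M$ be a largest greedy matching and suppose $|U|\geq2$. By (2) we may apply lemma \ref{barrier}. Choose distinct $x,z\in U$, with $x\in U_1$ and $z\in U_2$ if $U$ is not a clique. By symmetry we may assume $|L_z|\leq|L_x|$. There are at least $|V-W|$ parts besides $L_x$ and $L_z$, so
\[
2|W-L_z|\geq 2|W|-|L_x|-|L_z|\geq |W|+|V-W|=n.
\]

At most $\Delta(\overline G)$ vertices of $W-L_z$ are non-adjacent to $z$. By lemma \ref{overlap}(a), at most $\omega(G)-1$ are joined to $z$ by a bad edge. Let $w$ be any other vertex of $W-L_z$. By lemma \ref{barrier}(iii), $wz$ does not dominate $U$. So $U$ is not a clique, $w$ has a non-neighbor in $U_1$, and $w\in W_2$.

In that case fix a set $X\subseteq U_1$ of size $\min(2,|U_1|)$. Every such $w$ has a non-neighbor in $X$. This is clear if $X=U_1$, and otherwise it follows from (7). So there are at most $2\Delta(\overline G)$ such vertices. Altogether $|W-L_z|\leq\omega(G)-1+3\Delta(\overline G)<n/2$, a contradiction.
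\end{proof}

\section{Dense graphs}

If $G$ has no large anticomplete pair of sets, a different argument works for every bound on $\theta_f$ less than 4. The hypothesis on touching sets below holds whenever the minimum degree exceeds $(1-\eta)n$. Antitriangles need not be excluded.

\begin{theorem}\label{dense}
For all $1\leq c<4$ and $\gamma>0$ there is $\eta>0$ with the following property. If $\theta_f(G)\leq c$, and every two sets of at least $\eta n$ vertices touch, then $h_2(G)\geq(1/2-\gamma)n$.
\end{theorem}

\begin{proof}
There is a random clique that contains each vertex with probability at least $1/c>1/4$. Take $k$ independent samples $Q_1,\ldots,Q_k$, and let the \emph{type} of a vertex $v$ be $T(v)=\{i:v\in Q_i\}$. Choose $k=k(c,\gamma)$ so that $|T(v)|\leq k/4$ has probability at most $\gamma$. Fix an outcome in which $V'=\{v:|T(v)|>k/4\}$ has size at least $(1-\gamma)n$. Put $\eta=\gamma4^{-k-1}$. We may assume $\eta n>1$, since otherwise $G$ is complete.

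Let $J$ be the graph on $V'$ joining vertices of disjoint types. Let $N$ be a maximum matching of $J$, and $Z$ the set of vertices it misses. Obtain $Z'$ from $Z$ by deleting the at most $2^k$ vertices whose type occurs only once in $Z$.

We claim that the sets $T(a)\cup T(b)$ for $ab\in N$, and $T(z)$ for $z\in Z'$, pairwise intersect. Those of the first kind have size more than $k/2$. Two of the second kind intersect because $N$ is maximum. If $T(z)$ were disjoint from $T(a)\cup T(b)$, then another vertex $z'\in Z$ of the same type as $z$ would give an augmenting path $z$-$a$-$b$-$z'$ in $J$. This proves the claim.

We now replace the members of $N$ by edges of $G$. For each pair of types, the ends of the members of $N$ with these types form two disjoint sets of equal size. Take a maximal matching of $G$ between these sets. The two leftover sets are anticomplete, so fewer than $\eta n$ edges are lost. By the claim, any two of the resulting edges and the vertices of $Z'$ meet a common clique $Q_i$, and so they touch. Hence
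\[
h_2(G)\geq |N|+|Z|-2^k-4^k\eta n\geq\frac{(1-\gamma)n}{2}-2\cdot4^k\eta n=\Big(\frac12-\gamma\Big)n. \qedhere
\]
\end{proof}

Theorem \ref{dense} is false for $c=4$. Take four disjoint cliques of size $n/4$, and join each remaining pair independently with probability $1/2$. Put $s=\lceil\log^2n\rceil$. The expected number of anticomplete pairs of $s$-sets is at most $n^{2s}2^{-s^2}=o(1)$. Next consider two lists, each of $s$ disjoint sets of size one or two, such that none of the four cliques meets both lists. The expected number of such pairs of lists in which every set of one touches every set of the other is at most $n^{4s}(15/16)^{s^2}=o(1)$.

Fix a graph with neither configuration, and a complete minor of it with prevertices of size at most two. Label each prevertex by the set of cliques it meets. The labels used at least $s$ times pairwise intersect, so they have a common element or are the three pairs from a triple. Therefore $h_2(G)\leq 3n/8+10s$. This construction does not avoid antitriangles, so it says nothing about graphs in $\mathfrak A$.

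\section{Conclusions and open problems}

Let $c^*$ be the supremum of the numbers $c$ such that graphs in $\mathfrak A$ with $\theta_f\leq c$ satisfy $h_2\geq(1/2-o(1))n$. Theorem \ref{blasiak} gives $c^*\geq3$, and theorem \ref{main} gives $c^*\geq37/12$.

The number $c^*$ is finite. By \cite[Theorem 1.1]{O}, there is $G_0\in\mathfrak A$ with $m\geq25$ vertices whose connected matchings have fewer than $m/100$ edges. Consider a family of pairwise touching vertices and edges of $G_0$. Its edges can be covered by fewer than $m/50$ vertices, and its single vertices form a clique of size less than $m/50+1$. So replacing every vertex of $G_0$ by $k$ c-twins gives graphs with the same $\theta_f$ and with $h_2\leq k(m/25+1)\leq 2n/25$.

We have not determined $c^*$, and we do not expect $37/12$ to be its value. That constant comes from balancing lemma \ref{overlap}(b) against step (3). The missing vertex in theorem \ref{main} has a different source. In lemma \ref{clique} we need three unmatched vertices, so that any two vertices of $W$ can be compared with one outside their parts.

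\begin{problem*}\leavevmode
\begin{enumerate}
\item[(i)] Does SSH hold exactly for all $G\in\mathfrak A$ with $\theta_f(G)<37/12$?
\item[(ii)] Is $c^*=4$?
\item[(iii)] Does SSH fail for some graph in $\mathfrak A$ whose vertex set is the union of four cliques?
\end{enumerate}
\end{problem*}

\end{document}
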